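\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\OM}{\Omega\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\cusps}{\mathrm{cusps}}
\numberwithin{equation}{section}

\title[Teichm\"uller curves in non-hyperelliptic minimal strata]
{Algebraically primitive Teichm\"uller curves in non-hyperelliptic minimal strata}
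\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the double regular $11$-gon generates the only algebraically primitive Teichm\"uller curve in the whole stratum $\OM_5(8)$, and that $\OM_4(6)^{\mathrm{odd}}$ contains no such curve. In every genus $g\ge5$ we also exclude the curves in $\OM_g(2g-2)$ whose zero is a total ramification point of a trigonal map. The main tool is a set of divisibility relations among the Higgs fields of the eigenforms, obtained from the finiteness of the Mordell--Weil group.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The traces of the Veech group of a Teichm\"uller curve $C$ of genus $g$ surfaces generate a totally real field $K$ with $[K:\Q]\le g$. When equality holds, $C$ is called \emph{algebraically primitive}. Such curves are classified for $g=2$ \cite{Cal,McM03,McM05,McM06}. Each genus $g>2$ has only finitely many \cite{EFW}, as was shown earlier in special cases \cite{Mol08,BM,MW,BHM}. The known examples with $g>2$ come from regular polygons \cite{Veech} and from the diagrams $E_7$ and $E_8$ \cite{Lei}.

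Complete lists are available for hyperelliptic components. Winsor \cite{Win} treated $\OM_3(2,2)^{\mathrm{hyp}}$. Lee treated $\OM_g(g-1,g-1)^{\mathrm{hyp}}$ for $g\ge3$ in \cite{Lee1} and $\OM_g(2g-2)^{\mathrm{hyp}}$ for $g\ge5$ in \cite{Lee2}. His arguments use that the ratios of the eigenforms are polynomials in a single function, which fails for non-hyperelliptic curves. We know of no earlier classification in a non-hyperelliptic component. We prove the following.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item The components $\OM_4(6)^{\mathrm{odd}}$, $\OM_5(8)^{\mathrm{odd}}$ and $\OM_5(8)^{\mathrm{even}}$ contain no algebraically primitive Teichm\"uller curve. Hence the double regular $11$-gon generates the only such curve in $\OM_5(8)$.
\item Let $g\ge5$, and let $C\subset\OM_g(2g-2)$ be an algebraically primitive Teichm\"uller curve. Suppose that the zero $D$ satisfies $h^0(X,3D)\ge2$ on every surface $X$ of $C$. Then $C$ is generated by the double regular $(2g+1)$-gon or by the regular $4g$-gon.
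\end{enumerate}
\end{theorem}

The $E_8$ curve shows that (2) fails for $g=4$. Our results fall short of a classification in all minimal strata. We do not prove that the $E_8$ curve is the only one in $\OM_4(6)^{\mathrm{even}}$, and for $g\ge6$ the Weierstrass semigroup of the zero may vary along $C$, which our method does not allow.

Put $d=2g-1$. If the Weierstrass semigroup $H$ of the zero is constant, then the eigenline bundles $\cL_k$ of the Hodge bundle are indexed by the gaps $k$ of $H$, and $\cL_d$ is the tautological one (Proposition~\ref{prop:HN}). Let $Z_k$ be the zero divisor of the Higgs field of $\cL_k$. Theorem~\ref{thm:main} rests on the following result, valid in every genus.

\begin{theorem}\label{thm:higgs}
Let $C\subset\OM_g(2g-2)$ be algebraically primitive. Suppose that the zero has the same Weierstrass semigroup $H$ on all fibres, including those over the cusps. Let $k,l$ be gaps.
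\begin{enumerate}
\item If $k-l\in H$, then $Z_k\le Z_l$.
\item If $2k$ is a gap, then $Z_{2k}\le Z_k$.
\item Suppose that the minimal generators of $H$ are smaller than $d$, and that the relations among them are generated in degrees smaller than $2d$. Then the divisors $Z_k$ with $k\ne d$ have no common point.
\end{enumerate}
\end{theorem}

\subsection{Strategy of proof}
\begin{itemize}
\item In the rest of Section~\ref{sec:intro}, we fix notation and recall trace duality at the cusps.
\item In Section~\ref{sec:HN}, we differentiate the abelian integrals along $C$ and obtain parts (1) and (3) of Theorem~\ref{thm:higgs}.
\item In Section~\ref{sec:MW}, M\"oller's theorem on the Mordell--Weil group gives part (2). We deduce Theorem~\ref{thm:main}(2).
\item In Section~\ref{sec:galois}, we combine residue identities with the Galois action to show that certain sections do not all vanish.
\item In Section~\ref{sec:small}, these sections force a common zero of the Higgs fields in genera four and five. This proves Theorem~\ref{thm:main}(1).
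\end{itemize}

The use of the Harder--Narasimhan filtration of Yu--Zuo \cite{YZ} together with trace duality follows \cite{BHM,Lee1,Lee2}. The divisor classes in Lemma~\ref{lem:Xi} are the Chow--Heegner points of \cite{DRS}, whose vanishing is also used in quadratic Chabauty \cite{DLF}. Lemma~\ref{lem:rauch} is a form of Rauch's variational formula. The numbers $h_{kln}$ of Section~\ref{sec:galois} were suggested by Zhang's height of the Gross--Schoen cycle \cite{Zha}, although we do not use that theory. The three components in Theorem~\ref{thm:main}(1) are non-varying in the sense of \cite{CM}; see \cite{CY} for their relation to monomial curves.

\subsection{Cusps of Teichm\"uller curves}

From now on $C\subset\OM_g(2g-2)$ is algebraically primitive. After replacing $C$ by a finite unramified cover, we have a stable family $f:\cX\to\overline C$ with unipotent monodromy at the cusps and a section $D$ of zeros. We use the following results of M\"oller.
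\begin{itemize}
\item The field $K$ acts on the Jacobians by self-adjoint endomorphisms. There are splittings $R^1f_*\R=\bigoplus\LL_\sigma$ and $\cE=f_*\omega_f=\bigoplus\cL_\sigma$, indexed by the embeddings $\sigma:K\to\R$, into pieces of rank two and one. The tautological summand $\cL$ satisfies $\cL^2\cong\Omega_{\overline C}(\log)$ \cite{Mol06a}.
\item The family of Jacobians over $C$ has only finitely many sections \cite[Theorem~3.1]{Mol06b}.
\item Each singular fibre is an irreducible rational curve with $g$ nodes, on which the tautological form vanishes only at the smooth point $D$ \cite{Mol08}; see also \cite[Section~6.1]{BHM}.
\end{itemize}

Put $\cN=\omega_f|_D$ and $u=\deg\cN$. Since $\omega_f\cong f^*\cL((d-1)D)$, we have $\cL\cong\cN^d$ and $\omega_f^2=(d^2-1)u$. Let $m_1,\dots,m_g$ be the powers of the Dehn twists in the monodromy at a cusp. By Noether's formula,
\begin{equation}\label{eq:degrees}
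\deg\Omega_{\overline C}(\log)=2du>0,\qquad
\delta\coloneqq\sum_{\cusps}\sum_i m_i=12\deg\cE-(d^2-1)u.
\end{equation}

We work over the universal cover $\HH$ of $C$. A \emph{frame} of $\LL_\sigma$ is a flat real basis $p_\sigma,n_\sigma$ with $p_\sigma\cup n_\sigma=1$. It determines an eigenform $\omega_\sigma$ and a holomorphic map $\tau_\sigma:\HH\to\HH$ by
\[
[\omega_\sigma]=p_\sigma+\tau_\sigma n_\sigma .
\]
For the tautological summand we write $\omega$ and $\tau$; the function $\tau$ is a coordinate on $\HH$. The Higgs field of $\cL_\sigma$ is represented by $\theta_\sigma=d\tau_\sigma/d\tau$. A change of frame has the form
\begin{equation}\label{eq:frame}
\omega_\sigma'=J_\sigma^{-1}\omega_\sigma,\qquad
d\tau_\sigma'=J_\sigma^{-2}d\tau_\sigma,\qquad
n_\sigma'=en_\sigma-cp_\sigma,\qquad J_\sigma=c\tau_\sigma+e,
\end{equation}
with real constants $c,e$.

At a cusp, let $\alpha_1,\dots,\alpha_g$ be the vanishing cycles, and complete them to a symplectic basis by $\beta_1,\dots,\beta_g$. We choose \emph{cusp frames}: each $n_\sigma$ vanishes on the $\alpha_i$, and the monodromy is $\tau_\sigma\mapsto\tau_\sigma+1$. Then $q=e^{2\pi\ii\tau}$ is a local parameter, $\tau_\sigma-\tau$ is holomorphic in $q$, and $\omega_\sigma$ generates $\cL_\sigma$ at the cusp. In particular $\theta_\sigma=1$ there. Put $c_{i\sigma}=p_\sigma(\alpha_i)$. On the normalization of the singular fibre, $\omega_\sigma$ has residues $\pm c_{i\sigma}/2\pi\ii$ at the two branches $x_i,y_i$ of the $i$-th node.

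\begin{proposition}\label{prop:trace}
The matrix $O_{i\sigma}=\sqrt{m_i}\,c_{i\sigma}$ is orthogonal. There are $a_1,\dots,a_g\in K^\times$ with $O_{i\sigma}^2=\sigma(a_i)$.
\end{proposition}

\begin{proof}
The Picard--Lefschetz formula gives $n_\sigma(\beta_i)=m_ic_{i\sigma}$. Thus $p_\sigma\cup n_{\sigma'}=\sum_im_ic_{i\sigma}c_{i\sigma'}$, which proves orthogonality. For $a\in K$, the intersection number $(a\alpha_i)\cdot\beta_i=\sum_\sigma\sigma(a)O_{i\sigma}^2$ is rational. So it equals $\Tr(aa_i)$ for a unique $a_i\in K$, and $\Tr(a_i)=1$.
\end{proof}

\section{Consequences of the Harder--Narasimhan filtration}\label{sec:HN}

\subsection{The Weierstrass semigroup}

\begin{lemma}\label{lem:constant}
Suppose that $C$ is not in the hyperelliptic component. In each of the following cases, the zero has the stated semigroup on every fibre over $\overline C$:
\begin{enumerate}
\item $\langle4,5,6\rangle$ in $\OM_4(6)^{\mathrm{odd}}$;
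\item $\langle5,6,7,8\rangle$ in $\OM_5(8)^{\mathrm{odd}}$, and $\langle4,6,7\rangle$ in $\OM_5(8)^{\mathrm{even}}$;
\item $\langle3,g+1\rangle$ if $h^0(3D)\ge2$ on the smooth fibres.
\end{enumerate}
\end{lemma}

\begin{proof}
Every fibre is integral and Gorenstein, with canonical divisor $(d-1)D$. So its semigroup is symmetric: it contains exactly one of $h$ and $d-h$.

The semigroup never contains $2$. This is clear on smooth fibres. On a singular fibre, a function of degree two would give an involution of the normalization which exchanges each $x_i$ with $y_i$ and negates $\omega$. The nearby surfaces are obtained by truncating and gluing the half-infinite cylinders. The involution extends to them with $2g+2$ fixed points, so they would be hyperelliptic.

The remaining symmetric semigroups are $\langle3,5\rangle$ and $\langle4,5,6\rangle$ in genus four, and $\langle4,6,7\rangle$ and $\langle5,6,7,8\rangle$ in genus five. They are distinguished by the parity of $h^0((g-1)D)$, which is constant over $\overline C$ \cite[Theorem~1.10]{Har}. In case (3), semicontinuity shows that every semigroup contains $3$, and symmetry forces it to be $\langle3,g+1\rangle$.
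\end{proof}

For the rest of the paper we assume that the semigroup $H$ is constant. The indices $j,k,l,n$ denote gaps.

\begin{proposition}\label{prop:HN}
The embeddings of $K$ can be labelled $\sigma_k$ so that $\omega_k$ vanishes to order exactly $k-1$ at $D$ on every fibre. We have
\[
\deg\cL_k=ku,\qquad \deg Z_k=2(d-k)u,
\]
and $Z_k$ avoids the cusps.
\end{proposition}

\begin{proof}
Since $H$ is constant, the forms vanishing to order at least $k-1$ form a subbundle $V_k\subset\cE$. The graded pieces of this filtration are the $\cN^k$, so it is the Harder--Narasimhan filtration. As $\cE$ is a sum of eigenlines, so is each $V_k$; compare \cite[Lemma~4.4]{BHM} and \cite[Proposition~2.1]{Lee2}. The Higgs field is a section of $\cL_k^{-2}\otimes\Omega_{\overline C}(\log)$, and it equals $1$ in cusp frames.
\end{proof}

\subsection{Quasi-periodic functions}

Let $\cX_\HH$ be the family over $\HH$, and let $\widetilde\cX$ be its universal cover. Fix a lift of $D$, and put $z_k=\int_D\omega_k$ and $z=z_d$. A deck transformation $\gamma$ acts by
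\[
\gamma^*z_k=z_k+p_k(\gamma)+n_k(\gamma)\tau_k .
\]
Away from the lifts of $D$, the pair $(z,\tau)$ is a local coordinate system. Near the chosen lift we use coordinates $(w,\tau)$ with $w^d=z$. A dot denotes $\partial/\partial\tau$ at fixed $w$.

On a fibre, let $R$ be the ring of functions with poles only at $D$. It contains $\phi_k=\omega_k/\omega$, which has pole order $d-k$. Call a meromorphic function on the universal cover of the fibre \emph{quasi-periodic} if its poles lie over $D$ and deck transformations change it by constants. Put $\res=-2\pi\ii\Res_D$, computed at the chosen lift. For quasi-periodic $F$ and $G$, Riemann's bilinear relation reads
\begin{equation}\label{eq:bilinear}
\res(F\,dG)=[dG]\cup[dF].
\end{equation}
On a singular fibre, call a function on the normalization a \emph{polynomial} if its only pole is $D$. For a polynomial $F$, the residue theorem gives
\begin{equation}\label{eq:cuspres}
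\res(F\omega_l)=\sum_ic_{il}\bigl(F(x_i)-F(y_i)\bigr).
\end{equation}

\begin{lemma}\label{lem:zeta}
Locally on $\HH$ there is a quasi-periodic function $\zeta_k$, holomorphic in $\tau$, with periods $n_k$ and pole order exactly $k$. It satisfies $\res(\zeta_k\omega_l)=\delta_{kl}$, and is unique up to an element of $R$ of pole order less than $k$. In cusp frames it can be chosen holomorphic in $q$. Its limit is then a polynomial with
\[
\zeta_k(x_i)-\zeta_k(y_i)=m_ic_{ik}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:HN}, the equations $\res(\zeta\omega_l)=\delta_{kl}$ are triangular in the coefficients of the principal part of $\zeta$. They have a solution of order exactly $k$ which depends holomorphically on the base, also at the cusps. Take a differential of the second kind $d\zeta$ with this principal part. By \eqref{eq:bilinear}, the class $[d\zeta]-n_k$ is orthogonal to all holomorphic forms. So it is the class of a holomorphic form, which we subtract. Uniqueness holds because $k\notin H$.

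Near a cusp, this correction is the one that kills the $\alpha_i$-periods. It therefore extends to $q=0$, where $d\zeta_k$ has no residues. The last formula follows from \eqref{eq:cuspres} and Proposition~\ref{prop:trace}.
\end{proof}

\subsection{The Higgs fields}

For $\psi\in R$ put $\langle\psi\rangle=\res(\zeta_d\psi\omega)$.

\begin{lemma}\label{lem:rauch}
If $\psi\in R$ and $\phi_k\psi$ has pole order less than $2d$, then
\[
\langle\phi_k\psi\rangle=\theta_k\res(\zeta_k\psi\omega).
\]
In particular $\langle\phi_k\phi_l\rangle=\theta_k\delta_{kl}$ and $\langle1\rangle=1$.
\end{lemma}

\begin{proof}
Consider the vector field $v=\partial_\tau+\zeta_d\partial_z$ in the coordinates $(z,\tau)$. It is invariant under deck transformations, because $\gamma^*\zeta_d=\zeta_d+n_d(\gamma)$. Hence $v(z_k)$ is quasi-periodic with periods $\theta_kn_k$, and $v(z_k)-\theta_k\zeta_k\in R$. Near $D$ we have $v(z_k)=\dot z_k+\zeta_d\phi_k$. Multiplying by $\psi\omega$ and applying the residue theorem gives
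\[
\res(\dot z_k\psi\omega)+\langle\phi_k\psi\rangle=\theta_k\res(\zeta_k\psi\omega).
\]
The function $\dot z_k$ vanishes to order at least $k$, the form $\omega$ vanishes to order $d-1$, and $\psi$ has pole order at most $d+k-1$. So the first residue is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higgs}(1) and (3)]
(1) Let $\psi=\phi_{d-k+l}$, which has pole order $k-l$. Then $\psi\omega_k$ is holomorphic and vanishes to order exactly $l-1$. So $\phi_k\psi=\sum_{j\ge l}b_j\phi_j$ with $b_l$ nowhere zero. By Lemma~\ref{lem:rauch}, $b_l\theta_l=\langle\phi_k\psi\phi_l\rangle$ is divisible by $\theta_k$.

(3) Suppose that $\theta_k$ vanishes at a fibre $X$ for every $k\ne d$. For each minimal generator $h$ of $H$, put $T_h=\phi_{d-h}$, with weight $h$. The graded ring of $R$ for the pole order is $\C[H]$. This has two consequences. Every element of $R$ of pole order $m$ is a polynomial of weight $m$ in the $T_h$. Also, the ideal of the affine curve $X\setminus D$ in the coordinates $T_h$ is generated by lifts of the relations of $\C[H]$, so by polynomials of weight less than $2d$.

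By Lemma~\ref{lem:rauch}, $\langle\cdot\rangle$ kills every nonconstant monomial of weight less than $2d$. Thus $\langle F(T)\rangle=F(0)$ for every polynomial $F$ of such weight. Applying this to the generators of the ideal shows that the origin is a point $P$ of $X\setminus D$.

The function $dT_h/\omega\in R$ has pole order $h+d<2d$. Its value at $P$ is therefore $\langle dT_h/\omega\rangle=\res(\zeta_d\,dT_h)$, which is zero by \eqref{eq:bilinear}. So all the $dT_h$ vanish at $P$. This is impossible, since the $T_h$ embed the smooth curve $X\setminus D$.
\end{proof}

\section{Consequences of Mordell--Weil finiteness}\label{sec:MW}

\subsection{A quasi-periodic one-form}

The following form plays the role of the logarithmic derivative of an elliptic theta function.

\begin{lemma}\label{lem:Xi}
For each $k$ there is a meromorphic one-form $\Xi_k$ on $\widetilde\cX$, holomorphic away from the lifts of $D$, such that
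\begin{equation}\label{eq:Xi}
\gamma^*\Xi_k=\Xi_k+n_k(\gamma)\,dz_k+\tfrac12n_k(\gamma)^2\,d\tau_k .
\end{equation}
Near the chosen lift of $D$, it is a constant multiple of $dw/w$ plus a holomorphic form.
\end{lemma}

\begin{proof}
Put $Q_k=(\im z_k)^2/\im\tau_k$. Then
\begin{equation}\label{eq:Q}
\gamma^*Q_k-Q_k=2n_k(\gamma)\im z_k+n_k(\gamma)^2\im\tau_k .
\end{equation}
So $\Theta_k=\ii\partial\bar\partial Q_k$ descends to $\cX_\HH$. Its integral over a fibre is $1$.

Let $a\in K$ be an endomorphism of the Jacobian. Let $M_a$ be the pullback of the Poincar\'e bundle under $P\mapsto(P-D,\,a(P-D))$. With the usual sign convention, the standard metric on the Poincar\'e bundle gives $M_a$ the Chern form $2\sum_k\sigma_k(a)\Theta_k$. Hence $M_a(-2\Tr(a)D)$ has degree zero on the fibres and defines a section of the Jacobian over $C$. By M\"oller's theorem this section is torsion. So a power of $M_a(-2\Tr(a)D)$ is trivial on $\cX_\HH$.

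A multiple of the logarithm of the norm of a trivializing section is then a real function $G_a$ on $\cX_\HH\setminus D$ with
\[
\ii\partial\bar\partial G_a=\sum_k\sigma_k(a)\Theta_k .
\]
Near $D$ it differs from a constant multiple of $\log|w|$ by a smooth function. The vectors $(\sigma_k(a))_k$ span $\R^g$, so a real linear combination $G_k$ of the $G_a$ satisfies $\ii\partial\bar\partial G_k=\Theta_k$. The function $Q_k-G_k$ is pluriharmonic away from the lifts of $D$. We take $\Xi_k=\ii\partial(Q_k-G_k)$, and \eqref{eq:Q} gives \eqref{eq:Xi}.
\end{proof}

\subsection{Divisibility of the Higgs fields}

Put $\rho_{kl}=\res(\zeta_k^2\omega_l)$, and let $\xi_k$ be the restriction of $\Xi_k$ to the fibres.

\begin{proposition}\label{prop:div}
The function $\varpi_{kl}=\rho_{kl}\theta_k/2\theta_l$ is holomorphic, and
\begin{equation}\label{eq:xi}
\xi_k=\zeta_k\omega_k-\sum_l\varpi_{kl}\,\omega_l .
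\end{equation}
In particular, the right-hand side does not depend on the choice of $\zeta_k$.
\end{proposition}

\begin{proof}
The form $\zeta_k\,dz_k-\frac12\zeta_k^2\,d\tau_k$ transforms as in \eqref{eq:Xi}. Its difference with $\Xi_k$ therefore descends to the family. On each fibre this difference has at most a simple pole at $D$, so it is holomorphic. Write it as $\sum_lb_l\omega_l$, with $b_l$ holomorphic in $\tau$. The forms $dz_l-\zeta_l\,d\tau_l$ descend as well. Hence
\[
\zeta_k\,dz_k-\tfrac12\zeta_k^2\,d\tau_k-\Xi_k-\sum_lb_l(dz_l-\zeta_l\,d\tau_l)=\psi\,d\tau
\]
for a function $\psi$ that lies in $R$ on each fibre.

Compare the coefficients of $d\tau$ in the coordinates $(w,\tau)$. The functions $\zeta_k\dot z_k$ and $\dot z_l$ are holomorphic at $D$, and so is the coefficient of $d\tau$ in $\Xi_k$. Thus $\psi$ has the same principal part as
\[
-\tfrac12\theta_k\zeta_k^2+\sum_lb_l\theta_l\zeta_l .
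\]
The identity $\res(\psi\omega_l)=0$ now gives $2b_l\theta_l=\rho_{kl}\theta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higgs}(2)]
The form $\zeta_k^2\omega_{2k}$ has a pole of order exactly one at $D$. So $\rho_{k,2k}$ is nowhere zero, and $\theta_{2k}$ divides $\theta_k$ by Proposition~\ref{prop:div}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If $C$ is hyperelliptic, the statement is \cite[Theorem~1.1]{Lee2}. Otherwise Lemma~\ref{lem:constant} gives $H=\langle3,b\rangle$ with $b=g+1$ and $d=2b-3$. Since $b\ge6$ is prime to $3$, we have $b\ge7$.

The gaps $d-b=b-3$ and $d-3=2(b-3)$ satisfy $Z_{d-3}\le Z_{d-b}$ by Theorem~\ref{thm:higgs}(2). For every gap $k\ne d$, the element $d-k$ of $H$ lies in $3+H$ or in $b+H$. So Theorem~\ref{thm:higgs}(1) gives $Z_{d-3}\le Z_k$. As $\deg Z_{d-3}=6u>0$, these divisors have a common point.

On the other hand, both generators of $H$ are smaller than $d$, and the only relation has degree $3b<4b-6=2d$. This contradicts Theorem~\ref{thm:higgs}(3).
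\end{proof}

For $H=\langle3,5\rangle$ the relation has degree $15>14=2d$. This is why the argument does not exclude the $E_8$ curve.

\section{The Galois action}\label{sec:galois}

In the last two sections, $H$ is one of the following semigroups. The value of $\delta$ comes from \eqref{eq:degrees} and Proposition~\ref{prop:HN}.
\begin{center}
\begin{tabular}{@{}lllll@{}}
\toprule
Component & $H$ & Gaps & Degrees of relations & $\delta$\\
\midrule
$\OM_4(6)^{\mathrm{odd}}$ & $\langle4,5,6\rangle$ & $1,2,3,7$ & $10,12$ & $108u$\\
$\OM_5(8)^{\mathrm{odd}}$ & $\langle5,6,7,8\rangle$ & $1,2,3,4,9$ & $12,13,14,15,16$ & $148u$\\
$\OM_5(8)^{\mathrm{even}}$ & $\langle4,6,7\rangle$ & $1,2,3,5,9$ & $12,14$ & $160u$\\
\bottomrule
\end{tabular}
\end{center}

For $k\ne d$ we normalize $\zeta_k$. Adding a constant $b$ to $\zeta_k$ adds $2b$ to $\rho_{kk}$ and leaves the other $\rho_{kl}$ unchanged. We require $\rho_{kk}=0$. The only further ambiguity occurs for $k=5$ and $H=\langle4,6,7\rangle$, where we may add $b\phi_5$. This adds $2b$ to $\rho_{59}$, and we also require $\rho_{59}=0$.

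The normalized $\zeta_k$ is unique, and is holomorphic in $q$ at the cusps. The function $J_k\zeta_k-cz_k$ has periods $n_k'$, and its square differs from $J_k^2\zeta_k^2$ by a function holomorphic at $D$. So under \eqref{eq:frame},
\begin{equation}\label{eq:transform}
\zeta_k'=J_k\zeta_k-cz_k,\qquad
\rho_{kl}'=J_k^2J_l^{-1}\rho_{kl},\qquad
\xi_k'=\xi_k-cJ_k^{-1}z_k\omega_k .
\end{equation}
The last formula follows from \eqref{eq:xi}, and holds for $k=d$ too. For $k\ne d$, we see that $\rho_{kl}$ is a holomorphic section of $\cL_k^2\otimes\cL_l^{-1}$ over $\overline C$. This bundle has degree $(2k-l)u$.

The goal of this section is the following statement.

\begin{proposition}\label{prop:nonzero}
There is a gap $l\ne3,d$ such that $\rho_{3l}$ is not identically zero.
\end{proposition}

\subsection{Values at the cusps}

At a cusp, put
\[
s_{ik}=\zeta_k(x_i)+\zeta_k(y_i),\qquad
t_k(l,n)=\sum_is_{ik}O_{il}O_{in}.
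\]
On every fibre put $r_{kl}^n=\res(\zeta_k\zeta_l\omega_n)$, so that $r_{kk}^l=\rho_{kl}$. By \eqref{eq:cuspres} and Lemma~\ref{lem:zeta}, its value at the cusp satisfies
\begin{equation}\label{eq:r}
2r_{kl}^n=t_k(l,n)+t_l(k,n).
\end{equation}
In particular $\varpi_{lj}=\frac12t_l(l,j)$ at the cusp. Since $O$ is orthogonal, $\sum_j\varpi_{lj}c_{ij}=\frac12s_{il}c_{il}$. Substituting into \eqref{eq:xi} and using \eqref{eq:cuspres}, we obtain
\begin{equation}\label{eq:xicusp}
\res(F\xi_l)=\frac12\sum_iO_{il}^2\bigl(F(x_i)+F(y_i)\bigr)
\end{equation}
for every polynomial $F$.

\subsection{Residue identities}

We use the residue theorem on $\overline C$ in the following form. Let $\Omega$ be a holomorphic one-form on $\HH$ built from the family and a choice of frames. Suppose that a change of frames adds $\frac1{2\pi\ii}\sum_kb_k\,d\log J_k$ to it, for constants $b_k$. Suppose also that in cusp frames $\Omega/d\tau$ is holomorphic in $q$. Then
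\begin{equation}\label{eq:residue}
\sum_{\cusps}\frac{\Omega}{d\tau}\Big|_{q=0}=\sum_kb_k\deg\cL_k=u\sum_kkb_k .
\end{equation}
Indeed, if $F_k\omega_k$ is a nonzero meromorphic section of $\cL_k$, then $2\pi\ii\,\Omega-\sum_kb_k\,d\log F_k$ is a meromorphic form on $\overline C$.

Define
\[
A_{kl}=\sum_{\cusps}\sum_im_i\,\sigma_k(a_i)\,\sigma_l(a_i).
\]

\begin{lemma}\label{lem:sums}
Let $k<l$. The following identities hold.
\begin{enumerate}
\item $\displaystyle A_{kl}+\sum_{\cusps}\sum_nt_k(l,n)^2=8u$.
\item $\displaystyle\sum_{\cusps}t_k(l,l)^2=0$ and $\displaystyle\sum_{\cusps}t_k(l,k)^2=0$.
\item If $l<n$, then $\displaystyle\sum_{\cusps}t_k(l,n)^2=\sum_{\cusps}t_l(k,n)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $\res(\zeta_k\,dz_k)=1$ shows that $\zeta_kz_k$ has the value $-1/(2\pi\ii k)$ at $D$. Also $\res\xi_l=1$ by \eqref{eq:xi}.

(1) Take $\Omega=\res(\zeta_k^2\xi_l)\,d\tau_k$. The form $\zeta_k^2z_l\omega_l$ is holomorphic at $D$, so $\Omega$ does not depend on the frame of $\LL_l$. By \eqref{eq:transform}, a change of the frame of $\LL_k$ adds
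\[
-2(\zeta_kz_k)(D)\,d\log J_k=\frac1{2\pi\ii}\cdot\frac2k\,d\log J_k .
\]
So the values at the cusps add up to $2u$. By \eqref{eq:xicusp}, each value is
\[
\frac14\sum_iO_{il}^2\bigl(s_{ik}^2+m_i^2c_{ik}^2\bigr)
=\frac14\Bigl(\sum_nt_k(l,n)^2+\sum_im_i\sigma_k(a_i)\sigma_l(a_i)\Bigr).
\]

(2) The forms $z_k\xi_l$ and $\zeta_kz_l\omega_l$ are holomorphic at $D$. So a change of frames multiplies $\res(\zeta_k\xi_l)$ by $J_k$, and $\res(\zeta_k\xi_l)^2\,d\tau_k$ is independent of the frames. Its value at a cusp is $\frac14t_k(l,l)^2$. The form $\varpi_{kl}^2\,d\tau_l$ is also independent of the frames, and it is holomorphic by Proposition~\ref{prop:div}. Its value at a cusp is $\frac14t_k(l,k)^2$. Apply \eqref{eq:residue} to both forms.

(3) If $n>k+l$, then $r_{kl}^n=0$, and \eqref{eq:r} gives $t_k(l,n)=-t_l(k,n)$ at each cusp. For the three semigroups in the table, this covers the case $n=d$.

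Now suppose $n\le k+l$, and take
\[
\Omega=r_{kl}^n\bigl(r_{kn}^l\,d\tau_k-r_{ln}^k\,d\tau_l\bigr).
\]
By \eqref{eq:r}, its value at a cusp is $\frac14\bigl(t_k(l,n)^2-t_l(k,n)^2\bigr)$. Under a change of frames the factors $J$ cancel. The terms $cz_k$, $cz_l$, $cz_n$ in \eqref{eq:transform} can contribute only through $\res(z_k\zeta_n\omega_l)$ and $\res(z_l\zeta_n\omega_k)$, since all other new forms are holomorphic at $D$.

If $n<k+l$, these two residues vanish, and \eqref{eq:residue} applies with all $b_j=0$. If $n=k+l$, the poles involved are simple, and comparison of leading coefficients gives
\[
r_{kl}^n\res(z_k\zeta_n\omega_l)=-\frac1{2\pi\ii k},\qquad
r_{kl}^n\res(z_l\zeta_n\omega_k)=-\frac1{2\pi\ii l}.
\]
Then \eqref{eq:residue} applies with $b_k=1/k$ and $b_l=-1/l$. In both cases the sum is zero.
\end{proof}

For $k<l<n$ define
\[
h_{kln}=\sum_{\cusps}t_k(l,n)^2,
\]
and regard $h$ as a function on unordered triples of distinct gaps. In Lemma~\ref{lem:sums}(1), the terms $n=k$ and $n=l$ disappear by (2). Every other term equals $h_{kln}$, by definition if $n>k$ and by (3) if $n<k$. Therefore
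\begin{equation}\label{eq:incidence}
\sum_{n\ne k,l}h_{kln}=8u-A_{kl}\qquad(k\ne l).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:nonzero}}

The group $\operatorname{Aut}(\C)$ acts transitively on the gaps by $\nu\circ\sigma_k=\sigma_{\nu k}$.

\begin{lemma}\label{lem:galois}
For every $\nu\in\operatorname{Aut}(\C)$ we have $\nu(h_{kln})=h_{\nu k,\nu l,\nu n}$.
\end{lemma}

\begin{proof}
The $m_i$ and $u$ are integers, so $\nu(8u-A_{kl})=8u-A_{\nu k,\nu l}$. It is therefore enough to show that the linear system \eqref{eq:incidence} determines $h$. For $g=4$, the system prescribes all pairwise sums of the four unknowns. For $g=5$, index each triple by its complementary pair. The matrix of the system is then the adjacency matrix of the Petersen graph, whose eigenvalues are $3$, $1$ and $-2$.
\end{proof}

Suppose that $\rho_{3l}$ vanishes identically for all $l\ne3,d$. We also have $\rho_{33}=0$ by normalization, and $\rho_{3d}=0$ because $d>6$. By \eqref{eq:r}, at every cusp
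\[
\sum_is_{i3}O_{i3}O_{il}=0\qquad\text{for all }l.
\]
The matrix $O$ is invertible and has no zero entry, by Proposition~\ref{prop:trace}. So $s_{i3}=0$ for all $i$, and $t_3$ vanishes at every cusp. Hence $h$ vanishes on every triple containing both $3$ and $d$. Here we use Lemma~\ref{lem:sums}(3) when the third gap is smaller than $3$.

Every triple is conjugate to one of these. For $g=4$, a triple is the complement of one gap, and the action on gaps is transitive. For $g=5$, the permutation group contains a $5$-cycle. Arrange the gaps as a pentagon in this cyclic order. The $5$-cycle has two orbits on pairs, the sides and the diagonals. The three gaps other than $3$ and $d$ span both a side and a diagonal. Passing to complements proves the claim.

By Lemma~\ref{lem:galois}, $h$ vanishes identically. Thus $A_{kl}=8u$ for all $k\ne l$. On the other hand, $\sum_k\sigma_k(a_i)=1$ implies $\sum_k\sigma_k(a_i)^2\ge1/g$. Hence
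\[
8g(g-1)u=\sum_{k\ne l}A_{kl}
=\sum_{\cusps}\sum_im_i\Bigl(1-\sum_k\sigma_k(a_i)^2\Bigr)
\le\frac{g-1}{g}\,\delta .
\]
This gives $\delta\ge128u$ for $g=4$ and $\delta\ge200u$ for $g=5$, contrary to the table. \qed

\section{Genera four and five}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose that $C$ lies in one of the three components. By Lemma~\ref{lem:constant}, its semigroup is constant and is given by the table in Section~\ref{sec:galois}. Let $Z$ be the largest divisor with $Z\le Z_l$ for all gaps $l\ne3,d$. We bound its degree by Theorem~\ref{thm:higgs} and Proposition~\ref{prop:HN}.
\begin{itemize}
\item For $H=\langle4,5,6\rangle$, we have $Z_2\le Z_1$. So $\deg Z=\deg Z_2=10u$.
\item For $H=\langle5,6,7,8\rangle$, we have $Z_4\le Z_2\le Z_1$. So $\deg Z=\deg Z_4=10u$.
\item For $H=\langle4,6,7\rangle$, we have $Z_2\le Z_1$, and $Z_5\le Z_1$ because $4\in H$. So
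\[
\deg Z\ge\deg Z_2+\deg Z_5-\deg Z_1=14u+8u-16u=6u .
\]
\end{itemize}

By Proposition~\ref{prop:nonzero}, some $\rho_{3l}$ with $l\ne3,d$ is a nonzero section. Its divisor has degree $(6-l)u\le5u$. Proposition~\ref{prop:div} gives
\[
Z\le Z_l\le Z_3+\operatorname{div}\rho_{3l}.
\]
Since $\deg Z>5u$, the divisors $Z$ and $Z_3$ must meet. At a point where they meet, all the Higgs fields other than the tautological one vanish. But in each of the three cases the generators of $H$ are smaller than $d$ and the relations have degree smaller than $2d$. This contradicts Theorem~\ref{thm:higgs}(3).

Finally, the only other component of $\OM_5(8)$ is the hyperelliptic one \cite{KZ}. By \cite[Theorem~1.1]{Lee2}, it contains exactly one algebraically primitive Teichm\"uller curve, generated by the double regular $11$-gon.
\end{proof}

\end{document}
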